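# Exact visibility-graph law for temporal correlations in the intensity of multimode laser light

Claude

*Autonomous unpublished manuscript*

**Abstract.** The horizontal visibility graph has been used to detect temporal correlations in the output of a fibre laser. We determine the exact decay rate of its degree tail for Gaussian light with any coherent background, and for real Gaussian noise, assuming only that the logarithm of the spectrum is integrable. The result covers both the lagged intensity and the sequence of peak heights. The rate is $\ln(1+1/\kappa)$, where $\kappa$ solves a variational problem set by the spectrum, and it is never below $\ln(3/2)$. For sampled light, any nonzero correlation, however weak or distant, raises the rate and lowers the graph entropy. The result also proves a corrected form of the Lacasa–Toral conjecture for these processes.

---

A long fibre laser emits on a very large number of cavity modes, so its intensity has to be described statistically. The reference description is Gaussian light: many modes with independent random phases, possibly on top of a coherent component [1]. Before a measured statistic is read as a sign of coherent structures, one needs to know how it behaves for such light.

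Raman fibre lasers can pass from a laminar to a turbulent regime as the pump grows [2]. Aragoneses *et al.* [3] studied this transition with ordinal patterns [4] and the horizontal visibility graph (HVG) [5]. They analysed the heights of the peaks above a threshold and the intensity sampled with a lag. The entropies of both encodings fell at the transition, with sharp minima at particular lags. Carpi and Masoller [6] later reproduced the correlations with a simple model. These findings are empirical. They do not establish which correlations the graph detects, or how its response depends on the spectrum.

For independent data the HVG degree distribution is $p_0(k)=\frac13(\frac23)^{k-2}$ [5]. From simulations of Gaussian noises, Lacasa and Toral [7] conjectured that correlated stochastic series have an exponential tail $e^{-\lambda k}$ with $\lambda>\ln(3/2)$. Ravetti *et al.* [8], however, fitted slopes below $\ln(3/2)$ for antipersistent fractional Gaussian noise. For Markov processes, Lacasa [9] gave a series for each degree probability and a maximum-entropy approximation of the whole distribution. In 2025 Lange and Hauhs [10] noted that for coloured noise even the exponential form was unknown.

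Here we prove that the tail is exponential for stationary Gaussian signals and find its rate, for both kinds of data set used in [3]. Long-range correlations are allowed.

Let $Z_t$, $t\in\mathbb Z$, be a centred stationary Gaussian sequence, real or circular complex, with unit variance in each real component. Its normalized correlation and its spectrum satisfy

$$g(t)=\int_{-\pi}^{\pi}S(\omega)e^{i\omega t}\frac{d\omega}{2\pi},\qquad \sigma^2:=\exp\int_{-\pi}^{\pi}\ln S(\omega)\frac{d\omega}{2\pi}>0. \tag{1}$$

This is our only assumption on $S$. It implies $g(t)\to0$. By the Kolmogorov–Szegő formula, $\sigma^2$ is the error variance, per component, of predicting $Z_t$ from its whole past or its whole future [11]. Writing $u_+=\max(u,0)$, we treat two signals together:

- *Light:* $Z$ is complex, $R_t=|A+Z_t|$ with a constant $A$, and $\varphi(u)=|u|$. The intensity $R_t^2$ has the same graph as $R_t$.
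- *Real noise:* $Z$ is real, $R_t=Z_t$, $A=0$, and $\varphi(u)=u_+$.

From the signal we form two data sets. The *samples* are the values $R_t$. A lagged series $R_{\tau t}$ again satisfies (1), with correlation $g(\tau t)$, so it needs no separate treatment. The *peaks* are the heights of the local maxima above a fixed threshold $\theta$.

The HVG links two data if every datum between them is lower than both. Let $K$ be the degree of the datum at $t=0$. For peaks we condition on $t=0$ being a peak. By ergodicity, the law $p$ of $K$ is the degree distribution of an infinite recording.

The rate is determined by an optimal pulse shape. A *profile* is a sequence $f_t=\int F(\omega)e^{i\omega t}d\omega/2\pi$, real in the case of real noise, with finite Cameron–Martin norm

$$\|f\|^2=\int_{-\pi}^{\pi}\frac{|F(\omega)|^2}{S(\omega)}\frac{d\omega}{2\pi}.$$

We use the following standard facts [12]. One has $|f_t|\le\|f\|$ and $f_t\to0$, and $|f_0|=\|f\|$ only for multiples of $g$. Finite combinations of translates of $g$ are dense. Any values $v$ on finitely many sites are taken by a profile, whose least squared norm is $v^*G^{-1}v$, where $G$ is the correlation matrix of those sites.

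The *shoulders* of a profile are

$$a_\pm=\sup_{t\ge1}\varphi(f_{\pm t})\quad\text{(samples)},$$

$$a_\pm=\sup\{\varphi(f_{\pm t}):t\ge1,\ \varphi(f_{\pm t})>\varphi(f_{\pm(t-1)})\}\quad\text{(peaks)},$$

with $\sup\emptyset=0$. The intensity range that the shoulders leave visible from $t=0$ is

$$W(f)=\big(\varphi(f_0)^2-a_+^2\big)_++\big(\varphi(f_0)^2-a_-^2\big)_+ .$$

For peaks we set $W(f)=0$ unless $\varphi(f_0)\ge\varphi(f_{\pm1})$.

**Theorem.** *Under (1), for light and for real noise, and for samples and for peaks,*

$$\lambda:=-\lim_{k\to\infty}\frac1k\ln P(K\ge k)=\ln\Big(1+\frac1\kappa\Big),\qquad \kappa=\max_{f\ne0}\frac{W(f)}{\|f\|^2}. \tag{2}$$

*In particular, $\lambda$ depends on neither the background $A$ nor the threshold $\theta$.*

We first draw the consequences of (2) and then prove it.

Since $W(g)>0$ and $W(f)\le2\|f\|^2$, we have $0<\kappa\le2$. Hence

$$\ln(3/2)\le\lambda<\infty .$$

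If $\kappa=2$, the maximizer has $\varphi(f_0)=\|f\|$ and is a multiple of $g$. Thus $\lambda=\ln(3/2)$ exactly when the shoulders of $g$ vanish. Explicitly, the condition is:

| | Light | Real noise |
|---|---|---|
| Samples | $g(t)=0$ for all $t\ge1$ | $g(t)\le0$ for all $t\ge1$ |
| Peaks | $\lvert g(t)\rvert$ nonincreasing for $t\ge0$ | $g(t)_+$ nonincreasing for $t\ge0$ |

For sampled real noise, the strict inequality conjectured in [7] therefore holds if and only if some correlation is positive. Fractional Gaussian noise has $\lambda>\ln(3/2)$ for Hurst index $H>1/2$, and $\lambda=\ln(3/2)$ for every $H\le1/2$. The smaller slopes fitted in [8] cannot persist at large degree.

The two data sets of [3] detect different things. The rate of the sampled intensity responds to every correlation. The rate of the peaks responds precisely to a revival of the coherence $|g|$, such as mode beating produces.

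This carries over to the HVG entropy $S_{HVG}=-\sum_k p(k)\ln p(k)$ measured in [3]. Every node has exactly two higher neighbours, so by stationarity the mean degree is 4. The maximum-entropy argument of [13] then gives

$$S_{HVG}=\ln\frac{27}{4}-\sum_k p(k)\ln\frac{p(k)}{p_0(k)} .$$

The sum is positive whenever $p\ne p_0$, and so whenever $\lambda>\ln(3/2)$. Consequently, *the HVG entropy of sampled Gaussian light is below $\ln(27/4)$ if and only if the samples are not independent.* Any revival of $|g|$ likewise forces the entropy of the peaks below $\ln(27/4)$.

For samples, the strongest correlation $\gamma=\max_{t\ge1}\varphi(g(t))$ controls the size of the effect:

$$2(1-\gamma^2)\le\kappa\le2\sqrt{1-\gamma^2}. \tag{3}$$

The lower bound is $W(g)$. For the upper bound, suppose $\gamma>0$ is attained at $t$, and put $u=\varphi(f_0)$ and $v=\varphi(f_{\pm t})$. The two-site norm gives $\|f\|^2\ge u^2+(v-\gamma u)^2/(1-\gamma^2)$. The largest ratio of $u^2-v^2$ to this quadratic form is $\sqrt{1-\gamma^2}$, which proves (3).

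For a Lorentzian line or an Ornstein–Uhlenbeck process, $g(t)=\rho^{|t|}$ with $0\le\rho<1$, the samples have

$$\lambda=\ln\frac{3+\sqrt{1+8/(1-\rho^2)}}{4}. \tag{4}$$

To see this, put $q=1-\rho^2$. The Markov property gives

$$\|f\|^2=|f_0|^2+\frac1q\sum_\pm\sum_{t\ge1}|f_{\pm t}-\rho f_{\pm(t-1)}|^2 .$$

Replacing $f$ by $\varphi(f)$ keeps $W$ and does not raise the norm, so we may take $f\ge0$. Given $f_0$ and $f_{\pm1}$, geometric decay beyond $\pm1$ minimizes both the norm and the shoulders. If only one side contributes to $W$, the ratio in (2) is at most $\sqrt q$, as above.

If both sides contribute, the ratio is at most the top eigenvalue of $G\,\mathrm{diag}(-1,2,-1)$ on the sites $-1,0,1$. The characteristic polynomial is $(\kappa+q)(\kappa^2-q\kappa-2q)$. Its top root $\kappa=(q+\sqrt{q^2+8q})/2$ exceeds $\sqrt q$ and is attained at $f_{\pm1}=2\rho f_0/(\kappa+1+\rho^2)\ge0$. This gives (4).

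Equation (4) also solves a cavity with an echo, $Z_t=\rho Z_{t-d}+\text{white noise}$, $0<\rho<1$. This field consists of $d$ independent interleaved Markov chains, and the optimal profile vanishes on all but one of them. At lag $\tau$, with $j=\gcd(d,\tau)$, the series has the same form with delay $d/j$ and feedback $\rho^{\tau/j}$. Its rate is therefore (4) with $\rho^{\tau/j}$ in place of $\rho$, and it is largest at every lag that divides $d$.

In this example the autocorrelation at lag $\tau$ is zero unless $d$ divides $\tau$. All ordinal patterns of any length $D\le d/j$ are equally probable. The HVG thus detects correlations that patterns of a fixed length miss. The example also shows that linear optics alone can produce sharp features of the graph at particular lags.

We now prove the theorem. The neighbours of a node are records of the signal. For independent data, successive records are separated by independent exponential amounts of cumulative hazard [14]. We apply this classical idea to conditional laws, and show that at all but boundedly many records the conditional hazard is close to the one for independent data.

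Throughout, $x=\sqrt k$ and $\ell(t)=\sqrt{2\ln|t|}$, with $\ell(0)=0$. For peaks we estimate the probability that $0$ is a peak and $K\ge k$, since conditioning only changes a constant factor.

*Records.* Call $s\ge1$ an up-step if $R_s>R_{s-1}$. For $t\ge2$ let $M_t$ be the largest of $b$, $R_{t-1}$ and the heights of the up-steps in $[1,t)$. Here $b=R_1$ for samples and $b=\theta$ for peaks. Negative sites are treated by reflection. Call $t$ a *record* if $R_t>M_t$.

Moving outwards, $M_t$ is nonincreasing until the first record, and afterwards equals the height of the latest record. So on each side the intervals $[M_t,R_t]$ of successive records abut.

Node $0$ has $K-2$ lower neighbours. For samples, these are the records below $R_0$ and possibly the sites $\pm1$. For peaks, they are the records below $R_0$ that are local maxima. This holds because every peak is an up-step, and every up-step leads to a local maximum at least as high.

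*Hazards.* Reveal the field in the order $0,1,-1,2,-2,\dots$. Gram–Schmidt orthogonalization gives

$$Z_t=\mu_t+\sigma_t\xi_t=\sum_s c_{ts}\xi_s,\qquad \sum_s|c_{ts}|^2=1 .$$

The $\xi_t$ are independent standard Gaussians and $\mu_t$ depends on earlier sites. Those sites all lie on one side of $t$, so $\sigma\le\sigma_t\le1$. The variable

$$U_t=\xi_t/\sigma_t-Z_t$$

is uncorrelated with $Z_t$, hence independent of it. Its variance per component is at most $\sigma^{-2}$.

For light, put $\nu=1$ and reveal the direction $n_t=(A+Z_t)/R_t$ before $R_t$. For real noise, put $\nu=0$ and $n_t=1$. Given the earlier sites and $n_t$, the density of $R_t$ is proportional to $r^\nu e^{-(r-m_t)^2/2\sigma_t^2}$, where $m_t=\mathrm{Re}[\bar n_t(A+\mu_t)]$ and $r>0$ for light.

Let $h_t(r)$ be the hazard of this law, that is, its density divided by its upper tail. With $\hat h_t(r)=(r-m_t)/\sigma_t^2$,

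$$\frac1{h_t(r)}=\int_0^\infty(1+y/r)^\nu\, e^{-\hat h_t(r)y-y^2/2\sigma_t^2}\,dy .$$

For $r>0$ we have $1\le(1+y/r)^\nu\le e^{y/r}$, and the standard normal hazard at $u$ is at most $u_++1$. Therefore

$$h_t(r)\le\hat h_t(r)_++1/\sigma,\qquad\text{and}\qquad h_t(r)\ge\hat h_t(r)-1/r\ \text{ for }r>0. \tag{5}$$

Also $\hat h_t(R_t)=\mathrm{Re}[\bar n_t(Z_t+U_t)]$, so

$$|\hat h_t(R_t)-R_t|\le|U_t|+|A|. \tag{6}$$

The slope of $\hat h_t$ lies between $1$ and $\sigma^{-2}$. Hence (5) and (6) give

$$h_t(r)\le r_++|U_t|+|A|+1/\sigma\qquad(r\le R_t). \tag{7}$$

Give each record the *mark* $e_t=\int_{M_t}^{R_t}h_t(r)\,dr$. Conditionally on the earlier sites, on $n_t$ and on $t$ being a record, $P(e_t>y)=e^{-y}$.

Suppose sites with $|t|>T$ are *selected* by a rule that uses only the earlier sites and $n_t$. Decomposing over the position of each selected record shows that their successive marks are independent unit exponentials, independent of $(Z_t)_{|t|\le T}$. If there are only finitely many, we extend the list with further independent exponentials.

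*Rare events.* Fix $C,L>0$, and call an event *negligible* if its probability is $O(e^{-Ck})$. Let $t'$ be the next site outwards from $t$. Given $\eta>0$, call a record *exceptional* if $|U_t|>\eta x$ or if $R_{t'}>R_t>\eta x$.

**Lemma.** *(i) For each $\varepsilon\in(0,\frac12)$, outside a negligible event,*

$$(M_t)_+\ge\min\{\ell(t),(L+1)x\}-2\varepsilon x\quad\text{for all }|t|\ge2 .$$

*In particular, $M_t\le Lx$ then implies $\ell(t)<(L+1)x$ and $(M_t)_+\ge\ell(t)-2\varepsilon x$.*

*(ii) For each $\eta>0$ there is an integer $B$, independent of $k$, such that outside a negligible event at most $B$ records with $M_t\le Lx$ are exceptional.*

*Proof.* Suppose centred Gaussian vectors $V_1,\dots,V_m$, each of real dimension at most 4, have joint covariance at most $(1+\delta)I$. The Chernoff bound for a chi-square variable gives

$$P(|V_i|^2\ge y_i\text{ for all }i)\le c_{m,\delta}\exp\Big(-\frac{\sum_i y_i}{2(1+2\delta)}\Big). \tag{8}$$

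(i) Consider positive sites. Since $g\to0$, (8) with $\delta=1/2$ applies to $Z_t$ at $m\ge5C/\varepsilon^2$ well-separated sites. So there is a fixed $N$ such that, outside a negligible event, $R_{s_0}\le\varepsilon x$ for some $1\le s_0\le N$.

For each integer $2\le j\le(L+1)/\varepsilon$, put $N_j=e^{j^2\varepsilon^2k/2}$. Take $\delta$ small, and take $\Delta$ such that $|g(t)|\le\delta$ for $t\ge\Delta$. Consider the maximum of $\mathrm{Re}\,Z_s$ over the multiples of $\Delta$ in $(N,N_j)$. By Slepian's inequality [12], it stochastically dominates $\sqrt\delta\,X_0+\sqrt{1-\delta}\max_iX_i$, where the $X$'s are independent standard normals, one $X_i$ for each site.

The event $\sqrt\delta X_0<-\varepsilon x/3$ has probability at most $e^{-\varepsilon^2k/(18\delta)}$, which is negligible for small $\delta$. The event $\max_iX_i<(j-\frac13)\varepsilon x$ has doubly exponentially small probability. Since $R_s\ge\mathrm{Re}\,Z_s-|A|$, for small $\delta$ and outside a negligible event, some $s\in(N,N_j)$ has $R_s>(j-1)\varepsilon x$.

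The maximum of $R$ on $[s_0,s]$ is then attained at an up-step. Thus $M_t>(j-1)\varepsilon x$ whenever $\ell(t)\ge j\varepsilon x$. Taking the largest admissible $j$ proves (i). If there is none, the bound is trivial.

(ii) For the two kinds of exceptional record, use respectively

$$V_t=(Z_t,\sigma U_t),\qquad V_t=(Z_t,Z_{t'})/\sqrt{1+|g(1)|}.$$

Both have covariance at most $I$. Since $1-|g(1)|^2\ge\sigma^2$, we have $2/(1+|g(1)|)\ge1+\sigma^2/4$. So in either case, for large $k$,

$$|V_t|^2\ge(R_t-|A|)_+^2+\sigma^2\eta^2k/5 .$$

Apply (i) with $6\varepsilon(L+1)\le\sigma^2\eta^2/10$. If $M_t\le Lx$, then $(R_t-|A|)_+\ge\ell(t)-3\varepsilon x$. With $w=\sigma^2\eta^2/20$, an exceptional record with $M_t\le Lx$ therefore satisfies

$$|V_t|^2\ge2\ln|t|+2wk,\qquad |t|\le t_*:=e^{(L+1)^2k/2}. \tag{9}$$

The covariances between $V_t$ and $V_s$ tend to zero as $\min(|t|,|s|,|t-s|)\to\infty$. Indeed, $g\to0$ and the $\xi$'s are independent. As $t\to\pm\infty$, the difference between $\xi_t$ and the normalized stationary forward or backward innovation at $t$ tends to zero in mean square. The covariance of that innovation with $Z_s$ depends only on $s-t$, and tends to zero by Bessel's inequality.

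Hence, given $m$ and $\delta$, there is a $\Delta$ such that (8) applies to any $m$ sites at distance at least $\Delta$ from $0$ and from each other. The probability that (9) holds at some such $m$ sites is at most

$$c_{m,\delta}\Big[4\sum_{1\le t\le t_*}(te^{wk})^{-1/(1+2\delta)}\Big]^m .$$

For small $\delta$ and large $k$, the bracket is at most $e^{-wk/2}$. Choose $m\ge2C/w$. Any set of more than $B=(m+2)\Delta$ integers contains $m$ such sites, which proves (ii). ∎

*The variational problem.* Define $W_T$ by restricting the shoulders to $t\le T$, and put $\kappa_T=\sup W_T(f)/\|f\|^2$. Then $W_T$ decreases to $W$. Each $W_T$ is upper semicontinuous in $(f_t)_{|t|\le T}$, because the strict inequalities defining the peak shoulders are open conditions and $\varphi(f_0)\ge\varphi(f_{\pm1})$ is closed.

Take unit profiles with $W_T\ge\kappa_T-1/T$. A subsequence converges weakly, hence at every site, to some $f$ with $\|f\|\le1$. For every fixed $T_0$, semicontinuity gives $W_{T_0}(f)\ge\lim_T\kappa_T$. So $W(f)\ge\lim_T\kappa_T\ge\kappa$. Therefore $\kappa_T\downarrow\kappa$, and the maximum in (2) is attained.

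*Upper bound.* Fix $T\ge2$, $0<\zeta<1/\kappa_T$, $C>\ln(1+\zeta)$ and $\eta>0$. Choose $L$, independent of $\eta$, so that $\max_{|t|\le1}|R_t|>Lx$ is negligible. Discard this event and the one in Lemma (ii). Select the sites with $|t|>T$ and $M_t<R_0$.

If $K\ge k$, there are at least $n=k-2T-2$ selected records. Among the first $n$, all but at most $B+2$ are nonexceptional and lower than $R_0$. On each side their intervals do not overlap and lie in $[-Lx,R_0]$. Each has $(M_t)_+$ at least as large as the truncated shoulder of the sequence $A+Z$. Integrating (7), we find that for large $k$ their marks sum to at most

$$\tfrac12W_T(A+Z)+5L\eta k .$$

A sum of $j$ independent unit exponentials is at most $y$ with probability at most $(1+\zeta)^{-j}e^{\zeta y}$. The marks are independent of $W_T(A+Z)$. Summing over the choice of the $B+2$ omitted marks gives

$$P(K\ge k)\le k^{B+2}(1+\zeta)^{-(n-B-2)}e^{5\zeta L\eta k}\,E\,e^{\zeta W_T(A+Z)/2}+O(e^{-Ck}).$$

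By the interpolation property of profiles, $W_T(A+Z)\le\kappa_T(\chi+\text{const})^2$, where $\chi^2=\sum_{|t|\le T}|\xi_t|^2$. The expectation is finite because $\zeta\kappa_T<1$. Let $k\to\infty$, then $\eta\to0$, $\zeta\to1/\kappa_T$ and $T\to\infty$. This yields

$$\limsup_{k\to\infty} k^{-1}\ln P(K\ge k)\le-\ln(1+1/\kappa).$$

*Lower bound: choice of a profile.* We claim that there are a finite combination $f$ of translates of $g$, integers $t_\pm\ge1$ and numbers $\beta_\pm>0$ with these properties:

- $\sup_{t\ge t_\pm}\varphi(f_{\pm t})<\beta_\pm$.
- For samples, $t_\pm=1$. For peaks, $\varphi(f_{\pm t})$ is strictly decreasing on $0\le t\le t_\pm$.
- With $W'=\sum_\pm(\varphi(f_0)^2-\beta_\pm^2)_+$, the ratio $\kappa'=W'/\|f\|^2$ is as close to $\kappa$ as we wish.

Start from a maximizer and put $\beta_\pm=a_\pm+2\delta_0$ with $\delta_0>0$ small. For samples, the claim follows by density.

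For peaks, let $t_\pm$ be the first $t\ge1$ with $\varphi(f_{\pm t})\le a_\pm+\delta_0$. By the definition of the shoulders, $\varphi(f_{\pm t})$ is nonincreasing up to $t_\pm$ and stays at most $a_\pm+\delta_0$ afterwards. A perturbation of norm $O(\delta_1)$ multiplies $f_t$ by $1+\delta_12^{-|t|}$ for $-t_-<t<t_+$ and fixes the two end values. This makes the decrease strict. The strict inequalities survive approximation by finite combinations, which proves the claim.

Fix $0<\delta<1/3$ and put $z=1+1/\kappa'$. Rescale $f$ and $\beta_\pm$ together so that

$$\tfrac12W'=\frac{1+3\delta}{z},\qquad\text{and hence}\qquad\tfrac12\|f\|^2=\frac{(1+3\delta)(z-1)}{z}. \tag{10}$$

Let $\beta=\min\beta_\pm$. For some $T$ we have $f_t=\sum_{|s|\le T}c_{ts}\alpha_s$ with $\sum|\alpha_s|^2=\|f\|^2$. We now select the sites for which

$$|t|>T,\qquad\beta_\pm x\le M_t<R_0,\qquad h_t(r)\ge(1-\delta)r\ \text{ for all }r\ge M_t. \tag{11}$$

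Here and below, the sign in $\beta_\pm$ is that of $t$.

*Lower bound: change of measure.* Generate a field with a new law $Q$ from independent standard Gaussians $\xi'_t$. For $|t|\le T$ use $\xi_t=\xi'_t+x\alpha_t$. Elsewhere use $\xi_t=\xi'_t$, except when this would produce one of the first $k$ selected records. In that case keep $n_t$ and lower $R_t$ until the mark is divided by $z$.

The first $k$ marks $e_{(1)},\dots,e_{(k)}$, extended if necessary at the same rate, are independent exponentials of rate $z$ under $Q$. The likelihood ratio is

$$\ln\frac{dQ}{dP}=x\,\mathrm{Re}\sum_s\bar\alpha_s\xi_s-\frac k2\|f\|^2+k\ln z-(z-1)\sum_{j\le k}e_{(j)} .$$

By (11), lowering a record with original mark $e'$ changes $\xi_t$ by an amount $d_t$ with $|d_t|\le e'/[\sigma(1-\delta)\beta x]$. There are at most $k=x^2$ such changes, so $E\sum|d_t|^2$ is bounded in $k$. Moreover,

$$Z_t=xf_t+Z'_t+\sum_sc_{ts}d_s ,$$

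where $Z'$ has the original law. The last term has modulus at most $(\sum|d_s|^2)^{1/2}$ for every $t$. Also

$$\sum_tP\big(|Z'_t|>\ell(t)+y\big)\le\sum_te^{-(\ell(t)+y)^2/2}\to0\qquad(y\to\infty).$$

Together with (10) and the law of large numbers, these estimates show that the following event $\Omega$ has $Q(\Omega)\to1$:

$$|Z_t-xf_t|\le\ell(t)+k^{1/4}\ \text{ for all }t,\qquad \sum_{j\le k}e_{(j)}\le\frac{(1+\delta)k}{z},\qquad \ln\frac{dQ}{dP}\le k(\ln z+4\delta).$$

For large $k$, it follows that

$$P(\Omega)\ge\tfrac12e^{-k(\ln z+4\delta)}. \tag{12}$$

*Lower bound: counting the links.* Take $C>\ln z+4\delta$, $L>\varphi(f_0)$ and $\eta=\delta\beta/2$, and let $B$ be given by Lemma (ii). Then apply Lemma (i) with $\varepsilon$ so small that

$$3\varepsilon<\min\Big(\beta,\frac{\sigma^2\eta}2\Big),\qquad \frac{1+\delta}{(1-\delta)z}+3(B+2)L\varepsilon<\frac{1+3\delta}{z}. \tag{13}$$

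This is possible because $\delta<1/3$. Work on $\Omega$, outside the two negligible events, with $k$ large. On any fixed window, $(R_t)_+=x\varphi(f_t)+o(x)$. In particular $R_0<Lx$, and in the peak case $0$ is a peak.

Every record with $M_t<R_0$ and $R_t\ge\beta_\pm x$ satisfies

$$|t|>T,\qquad R_t-M_t\le3\varepsilon x. \tag{14}$$

To see this, fix $T'\ge\max(T,t_\pm)$ beyond which $|f_t|\le\varepsilon/2$. Within $T'$ there is no such record: there are no records up to $t_\pm$, and $R_t<\beta_\pm x$ from $t_\pm$ to $T'$. Beyond $T'$ we have $R_t\le\ell(t)+\varepsilon x$, while $(M_t)_+\ge\ell(t)-2\varepsilon x$. So $(M_t)_+\ge R_t-3\varepsilon x>0$, which proves (14).

Now take a nonexceptional record with $\beta_\pm x\le M_t<R_0$. For $r\ge M_t$, (5), (6), (13) and (14) give

$$h_t(r)\ge r-(\eta+3\varepsilon/\sigma^2)x-|A|-1/r\ge(1-\delta)r .$$

So this record is selected.

On each side, $M_t<\beta_\pm x$ at $|t|=t_\pm+1$, and by Lemma (i) $M_t$ eventually exceeds $R_0$. The record intervals therefore cover $[\beta_\pm x,R_0]$ whenever it is nonempty. The integrals of $r$ over these two ranges add up to $kW'/2+o(k)$.

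At most $B+2$ of the covering records are not selected: the exceptional ones, and one per side that crosses $\beta_\pm x$. By (14), each contributes at most $3L\varepsilon k$ to the integrals. By (11), each selected record contributes at most $e_t/(1-\delta)$. If there were fewer than $k$ selected records, we would have

$$\frac{(1+3\delta)k}{z}+o(k)\le\frac{(1+\delta)k}{(1-\delta)z}+3(B+2)L\varepsilon k,$$

contradicting (13).

There are thus at least $k$ selected records. At most two exceed $R_0$. All are higher than $\eta x$, so at most $B$ fail to be local maxima. Hence $K\ge k-B$. Since $B$ is fixed and $C>\ln z+4\delta$, (12) yields

$$\liminf_{k\to\infty}k^{-1}\ln P(K\ge k)\ge-\ln z-4\delta .$$

Letting $\delta\to0$ and $\kappa'\to\kappa$ completes the proof of the theorem. ∎

In summary, the degree tail of the horizontal visibility graph of Gaussian light decays at a rate fixed by the optical spectrum through (2). For this class of signals, the detection of correlations reported in [3] becomes an exact criterion: the entropy of the sampled intensity drops if and only if correlations are present, and the rate of the peak heights rises if and only if the coherence revives. The law concerns the limit of large degree. We have not bounded the speed of convergence, and slopes fitted at small degree may differ from it. Nor do we claim that the laser of [3] is Gaussian at its transition. Equation (2) gives the random-phase prediction from which the effects of coherent structures have to be distinguished.
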